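\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\oZ}{\overline{Z}}
\newcommand{\og}{\overline{g}}
\newcommand{\sign}{\operatorname{sign}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Vacuum and singularity formation\\ for the fractional Euler-Alignment system in 1D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the 1D Euler-Alignment system with influence function $k_\alpha|x|^{-1-\alpha}$, $0<\alpha<2$. For the nonlocal scalar equation contained in this system we prove that every nontrivial nonnegative density with a zero develops a singularity in finite time, on the line and on the circle, without any symmetry, monotonicity or size condition. For the full periodic system we classify the zeros of finite order, completely when $\alpha<1$. In particular, for nondegenerate zeros there is a pointwise critical threshold if $\alpha\le \frac23$, and it fails for every $\alpha>\frac23$.
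\end{abstract}

\section{Introduction}

A continuum of agents with density $u\geq0$ and velocity $v$, interacting by the rule of Cucker and Smale \cite{CS,HT}, is described by
\begin{align}\label{EA}
\pa_t u+(vu)_x=0,\qquad
\pa_t v+vv_x=\int_\R\psi(|x-y|)(v(y)-v(x))u(y)\,dy .
\end{align}
Throughout the paper $0<\alpha<2$ and $\psi(|x|)=k|x|^{-1-\alpha}$, where $k=k_\alpha$ is the constant for which
\[
\Lambda^\alpha u(x)=(-\pa_x^2)^{\alpha/2}u(x)=\text{p.v.}\int_\R\psi(|x-y|)(u(x)-u(y))\,dy .
\]
We work on $\R$ or on $\T=\R/2\pi\mathbb Z$. As observed in \cite{CCTT,DKRT,ST1}, differentiating the second equation gives
\begin{align}\label{sys}
\pa_tu+(vu)_x=0,\qquad \pa_tG+(vG)_x=0,\qquad G=v_x-\Lambda^\alpha u .
\end{align}
The class $G\equiv0$ is therefore invariant. It leads, with $H$ the Hilbert transform, to
\begin{align}\label{red}
\pa_tu+(u\,\cR u)_x=0,\qquad v=\cR u=\Lambda^{\alpha-1}Hu .
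\end{align}

Smooth periodic data with $u_0>0$ give global smooth solutions of \eqref{EA}. This is due to T. Do, A. Kiselev, L. Ryzhik and C. Tan \cite{DKRT} and to R. Shvydkoy and E. Tadmor \cite{ST1,ST3}. In the presence of vacuum, C. Tan \cite{T} found solutions of \eqref{red} which are not uniformly bounded in $C^1$. Singularities in finite time were then obtained by V. Arnaiz and \'A. Castro \cite{AC}, whose paper is the closest to this one. Their theorems (we quote the arXiv version) concern even solutions of \eqref{red} vanishing at the origin. For $1<\alpha<2$ the data have compact support. For $0<\alpha<1$ they are periodic and nondecreasing on $[0,\pi]$, and $\int_0^\infty x^{-1-\alpha}u_0\,dx$ has to be large. More recently, S. Cygan and G. Karch \cite{CK} constructed global weak solutions of \eqref{EA} on $\R$ when $\alpha<1$ and $0\le G_0\le Cu_0$.

Our aim is to decide which vacuum points produce a singularity. We call $(u,v)$ a \emph{regular solution} on $[0,T]$ if $u\ge0$, the functions $u,v,v_x$ are continuous on $\R\times[0,T]$,
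\[
\sup_{0\le t\le T}\big(\|u(t)\|_{C^\sigma(\R)}+\|v_x(t)\|_{L^\infty(\R)}\big)<\infty\quad\text{for some }\sigma>\alpha,
\]
and \eqref{sys} holds in the sense of distributions. No decay is required, so periodic solutions are included. For \eqref{red} the answer is that every vacuum point does.

\begin{thm}\label{thmred}
Let $0<\alpha<2$ and $\Omega=\R$ or $\T$. Let $u_0\geq0$, $u_0\not\equiv0$, and $u_0(x_0)=0$ for some $x_0$. If \eqref{red} has a regular solution on $[0,T]$ with datum $u_0$, then
\begin{align}\label{life}
T\le \frac{C_\alpha}{|\Lambda^\alpha u_0(x_0)|}<\infty .
\end{align}
If moreover $u_0\in L^1\cap H^\infty(\Omega)$, the life span $T^*>0$ of the smooth solution satisfies \eqref{life}, and
\[
\int_0^{T^*}\|u(t)\|_{C^\sigma}\,dt=\infty\qquad\text{for every }\sigma>\alpha .
\]
\end{thm}

Thus every nonzero nonnegative $u_0\in C_c^\infty(\R)$ blows up. Together with \cite{DKRT,ST1,ST3}, the theorem also shows that a nonzero nonnegative $u_0\in C^\infty(\T)$ gives a global smooth solution of \eqref{red} if and only if $\min u_0>0$.

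For the full system we fix a point $x_0$ and a number $\delta>0$, and put
\[
m(x)=\int_{x_0}^{x_0+x}u_0,\qquad g(x)=\int_{x_0}^{x_0+x}G_0 .
\]
We will combine H1 with one of the other three conditions below.
\begin{enumerate}
\item[H1] $u_0\ge0$, $u_0(x_0)=0$ and $m(\delta)>0$.
\item[H2] $g(x)\le c_\alpha x^{-\alpha}m(x)$ for $0<x\le\delta$.
\item[H3] The problem is periodic and, for some $K$, $g(x)\le Km(x)^{\frac1{1+\alpha}}$ for $0<x\le\delta$.
\item[H4] The problem is periodic and, for some $\theta\in[0,1]$ with $\theta>1-\alpha$,
\[
\int_BG_0\le\eta_{\alpha,\theta}\,\langle u_0\rangle^{1-\theta}\Big(\int_Bu_0\Big)^\theta\quad\text{for all Borel sets }B\subset\T .
\]
\end{enumerate}
Here $\langle u_0\rangle$ is the mean of $u_0$, $0^0=1$, and $c_\alpha$, $\eta_{\alpha,\theta}$ are positive constants fixed in the proofs. By reflection, the interval to the right of $x_0$ can be replaced by one to the left.

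\begin{thm}\label{thmsys}
Let $0<\alpha<2$ and assume H1.
\begin{enumerate}
\item Under H2, a regular solution on $[0,T]$ satisfies
$T\le C_\alpha\big(\int_0^\delta x^{-1-\alpha}u_0(x_0+x)\,dx\big)^{-1}$.
\item Under H3, no solution is regular on $[0,T]$ for all $T$.
\item Under H4, a regular solution on $[0,T]$ satisfies $T\le C_{\alpha,\theta}/\langle u_0\rangle$.
\end{enumerate}
\end{thm}

Part 1 applies whenever $G_0\le Cu_0$ and $u_0\not\equiv0$ has a zero: take for $x_0$ an endpoint of a component of $\{u_0>0\}$, and $\delta$ small. This covers the data of \cite{CK} which have vacuum. The exponent in H3 cannot be lowered, because $u=|\sin(x/2)|^\sigma$, $v=0$ is a regular steady state for every $\sigma>\alpha$, and it has $g\le Km^{1/(1+\sigma)}$.

Our last theorem shows that the two exponents $\frac1{1+\alpha}$ and $1-\alpha$ govern the smooth periodic problem. For $u_0,v_0\in C^\infty(\T)$ with $u_0\geq0$, let $T^*$ be the life span of the smooth solution (see lemma \ref{local}). If $x_0$ is a zero of $u_0$ of finite order $p$, we define its \emph{index} by
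\[
\theta(x_0)=\frac{q+1}{p+1}\quad\text{if }G_0(x)\sim c\,(x-x_0)^q\text{ as }x\to x_0,\text{ with $c>0$ and $q\geq0$ even,}
\]
and by $\theta(x_0)=\infty$ in all other cases.

\begin{thm}\label{thmclass}
Let $0<\alpha<2$, and consider smooth periodic data with $u_0\ge0$.
\begin{enumerate}
\item If some zero of $u_0$ has finite order and index $\theta\geq\frac1{1+\alpha}$, then $T^*<\infty$.
\item If $\alpha<1$ and every zero of $u_0$ has finite order and index $\theta\le1-\alpha$, then $T^*=\infty$.
\item Prescribe any germ of $(u_0,G_0)$ at a zero of finite order with $1-\alpha<\theta<\frac1{1+\alpha}$. There are data with this germ, and no other zero, for which $T^*<\infty$. If $\alpha<1$, there are also such data for which $T^*=\infty$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Let $u_0\in C^\infty(\T)$ be nonnegative, with at least one zero and with $u_0''>0$ at each zero. Let $v_0\in C^\infty(\T)$.
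\begin{enumerate}
\item If $0<\alpha\le\frac23$, then $T^*=\infty$ if and only if $G_0>0$ at every zero of $u_0$.
\item If $\frac23<\alpha<2$, this condition is necessary but not sufficient. Indeed, there is $\ep=\ep(u_0,\alpha)>0$ such that $T^*<\infty$ whenever $\max G_0\le\ep$.
\end{enumerate}
\end{cor}

For bounded influence functions the critical threshold is $G_0\geq0$ everywhere \cite{CCTT}. The corollary is its counterpart for singular ones: the inequality is strict, and it is needed only on the vacuum.

Theorem \ref{thmclass} leaves two questions open. For $\alpha\ge1$ it shows that no germ at a zero of finite order guarantees global regularity, but we do not prove that each germ with $\theta<\frac1{1+\alpha}$ occurs in a global solution. Some do, since $(u_0,0)$ is always a steady state. Also, for zeros of infinite order we only have theorems \ref{thmred} and \ref{thmsys}.

Section \ref{one} reviews the case $\alpha=1$ and explains the method. Theorem \ref{thmred} and part 1 of theorem \ref{thmsys} are proved in section \ref{general}, the other blow up statements in section \ref{periodic}, and the global existence statements in section \ref{global}.

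\section{The case $\alpha=1$}\label{one}

Equation \eqref{red} appears in the theory of dislocations \cite{BKM}, and it is the 1D porous medium equation with fractional pressure of L. Caffarelli and J. L. V\'azquez \cite{CV}. With $\alpha=1$ it was studied in \cite{CCCF} as a model for the quasi-geostrophic equation. In that case \'A. Castro and D. C\'ordoba \cite{CC} proved that nonnegative data with a zero blow up, so theorem \ref{thmred} extends their result to all $\alpha$.

We recall why this case is special. From $2H(uHu)=(Hu)^2-u^2$ one gets $v_t+vv_x=uu_x$. Along a trajectory on which $u=u_x=0$, the quantity $P=-\Lambda u>0$ then solves $P'=P^2$. This is \eqref{life} with $C_1=1$.

The proofs in \cite{AC} look for a similar inequality for $-\Lambda^\alpha u(0,t)$, using the Mellin transform as in \cite{CCF}. The difficulty for $\alpha<1$ is, informally, that a concentrated lump of mass pushes the vacuum point away, so that this quantity can decrease. We follow instead the centre of mass of the first $\mu$ units of mass next to the vacuum point. The interactions inside this block cancel. The mass outside the block compresses it, and only the recoil of the vacuum point has the wrong sign. After taking logarithms and averaging over many scales of $\mu$, the compression dominates the recoil by Hardy's inequality. The underlying first order description of the trajectories through a primitive of $G_0$ is the one used by T. Leslie \cite{L} for integrable kernels.

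\section{The case $0<\alpha<2$}\label{general}

Let $(u,v)$ be a regular solution, $X(a,t)$ the flow of $v$, and $Y=\pa_aX>0$. Then
\begin{align}\label{lag}
u(X,t)Y=u_0,\qquad G(X,t)Y=G_0,\qquad \pa_tY=v_x(X,t)Y .
\end{align}
In particular the zeros of $u$ are transported.

Assume H1 with $x_0=0$. For $0<\mu\le m(\delta)$ let $a(\mu)=\min\{a>0:m(a)=\mu\}$, and define
\begin{gather*}
Z(\mu,t)=X(a(\mu),t)-X(0,t),\qquad \Gamma(\mu,t)=\int_{Z(\mu,t)}^\infty\frac{u(X(0,t)+y,t)}{y^{1+\alpha}}\,dy,\\
\oZ=\frac1\mu\int_0^\mu Z\,d\nu,\qquad F=\frac1\mu\int_0^\mu Z^{-\alpha}\,d\nu,\qquad \og=\frac1\mu\int_0^\mu g(a(\nu))\,d\nu .
\end{gather*}
The functions $Z$ and $\oZ$ are positive and nondecreasing in $\mu$, with $\oZ\le Z$ and $|\pa_t\log\oZ|\le\|v_x\|_{L^\infty}$. The map $Z(\cdot,t)$ sends Lebesgue measure on $(0,\mu)$ to $u(X(0,t)+y,t)\,dy$ on $(0,Z(\mu,t))$. Hence, for $\mu\le M\le m(\delta)$,
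\begin{align}\label{finite}
\Gamma(\mu,t)\geq\int_\mu^MZ^{-1-\alpha}d\nu,\qquad k\int_0^MZ^{-1-\alpha}d\nu\le|\Lambda^\alpha u(X(0,t),t)|<\infty .
\end{align}
The second inequality is where we use that $u$ vanishes at $X(0,t)$.

\begin{lemma}\label{centre}
For $0<\mu\le m(\delta)$,
\begin{align}\label{cm}
\pa_t\oZ\le\og+\frac k\alpha\,\mu F-k\,\Gamma\,\oZ .
\end{align}
\end{lemma}

\begin{proof}
Fix $t$, translate so that $X(0,t)=0$, and put $L=Z(\mu,t)$. By \eqref{lag} we have $\pa_tZ(\nu)=g(a(\nu))+\int_0^{Z(\nu)}\Lambda^\alpha u$. Therefore
\begin{align}\label{cm2}
\mu\,\pa_t\oZ=\mu\og+\int_0^Lu(x)\int_0^x\Lambda^\alpha u(\xi)\,d\xi\,dx .
\end{align}
Let $\psi_n=\min(\psi,n)$, and let $\Lambda_n$ be the operator obtained from $\Lambda^\alpha$ by replacing $\psi$ with $\psi_n$. Since $u\in C^\sigma$, $\Lambda_nu\to\Lambda^\alpha u$ uniformly. With $K_n(z)=\sign(z)\int_{|z|}^\infty\psi_n$, Fubini's theorem gives
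\[
\int_0^x\Lambda_nu(\xi)\,d\xi=\int_\R\big(K_n(x-y)+K_n(y)\big)u(y)\,dy .
\]
Let $0<x<L$. For $y<0$ the kernel in the last integral is negative. For $y>L$ it equals $-\int_{y-x}^y\psi_n\le-x\psi_n(y)$. For $0<y<L$ we use $K_n(y)\le\frac k\alpha y^{-\alpha}$ and
\[
\int_0^L\!\!\int_0^LK_n(x-y)u(x)u(y)\,dx\,dy=0 .
\]
Letting $n\to\infty$, we bound the double integral in \eqref{cm2} by
\[
\frac k\alpha\int_0^Lu\,dx\int_0^L\frac{u}{y^{\alpha}}\,dy-k\int_0^Lxu\,dx\int_L^\infty\frac{u}{y^{1+\alpha}}\,dy=\frac k\alpha\mu^2F-k\mu\oZ\,\Gamma .\qedhere
\]
\end{proof}

From now on $P=\frac{1+\alpha}\alpha$. The main lemma of this section is the following.

\begin{lemma}\label{main}
There are $c_*,C_*>0$, depending only on $\alpha$, with the following property. Let the solution be regular on $[0,T]$, let $t_0\in[0,T)$ and $0<M\le m(\delta)$. Let $f$ be a nonincreasing probability density on $(0,M)$, and let $J>0$ satisfy
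\[
\oZ(\mu,t_0)^{-1-\alpha}\geq Jf(\mu),\qquad 0<\mu<M.
\]
Put
\[
w(\mu)=\int_0^M\min\big(1,(\mu/\nu)^\ep\big)f(\nu)\,d\nu,\qquad
\ep=\min\Big(\frac1{2\alpha},\frac{k}{C_H(3+k/\alpha)}\Big),\qquad C_H=(2+2\alpha)^P.
\]
If $\mathcal G:=\int_0^Mw\,(\og_+/\mu)^Pd\mu\le c_*J$, then $T-t_0\le C_*/J$.
\end{lemma}

\begin{proof}
The function $w$ is the distribution function of the product $s\nu$ under the probability measure
\[
d\Pi=\ep s^{\ep-1}f(\nu)\,ds\,d\nu\quad\text{on }(0,1)\times(0,M).
\]
It is absolutely continuous, $w(0)=0$ and $w(M)=1$. Also $w(\mu)\mu^{-\ep}$ is nonincreasing, so that $0\le\mu w'\le\ep w$.

For $\varphi\geq0$ and $0<s<1$, this monotonicity gives $\int_0^Mw(\mu)\varphi(s\mu)^Pd\mu\le s^{-1-\ep}\int_0^Mw\varphi^Pd\mu$. Moreover $\int_0^1s^{-(1+\ep)/P}ds=\frac{1+\alpha}{1-\ep\alpha}\le2+2\alpha$. Minkowski's inequality then yields the Hardy inequality
\begin{align}\label{hardy}
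\int_0^Mw\Big(\frac1\mu\int_0^\mu\varphi\Big)^Pd\mu\le C_H\int_0^Mw\,\varphi^Pd\mu .
\end{align}
In particular, by \eqref{finite},
\begin{align}\label{Q}
Q(t):=\int_0^MwF^Pd\mu\le C_H\int_0^MwZ^{-1-\alpha}d\mu<\infty .
\end{align}

We study the $C^1$ function
\[
\Phi(t)=\int_0^M\ell(\mu,t)\,w'(\mu)\,d\mu,\qquad\ell(\mu,t)=\log\frac{\oZ(\mu,t_0)}{\oZ(\mu,t)} .
\]
By Jensen's inequality $1/\oZ\le F^{1/\alpha}=F^{P-1}$. We divide \eqref{cm} by $\oZ$ and use $yF^{P-1}\le y^P+F^P$ with $y=\og_+/\mu$. This gives
\[
\pa_t\ell\geq k\int_\mu^MZ^{-1-\alpha}d\nu-\Big(1+\frac k\alpha\Big)\mu F^P-\mu\Big(\frac{\og_+}\mu\Big)^P .
\]
Integrating against $w'$, and using $\mu w'\le\ep w$, \eqref{Q} and the choice of $\ep$, we find
\begin{align}\label{Phi}
\Phi'\geq k\int_0^MwZ^{-1-\alpha}d\mu-\ep\Big(1+\frac k\alpha\Big)Q-\ep\mathcal G\geq\ep(2Q-\mathcal G).
\end{align}

It remains to bound $Q$ from below. We have $F^P\geq\oZ^{-1-\alpha}\geq Jfe^{(1+\alpha)\ell}$. For $0<s<1$ we restrict the integral to $(0,sM)$, substitute $\mu=s\nu$ and use $f(s\nu)\geq f(\nu)$:
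\[
Q\geq J\int_0^Ms\,w(s\nu)\,e^{(1+\alpha)\ell(s\nu,t)}f(\nu)\,d\nu .
\]
We average this inequality against $\ep s^{\ep-1}ds$ and apply Jensen's inequality for $\Pi$. Since
\[
\int\log s\,d\Pi=-\frac1\ep,\qquad\int\log w(s\nu)\,d\Pi=\int_0^Mw'\log w\,d\mu=-1,\qquad\int\ell(s\nu,t)\,d\Pi=\Phi,
\]
the result is $Q\geq c_*Je^{(1+\alpha)\Phi}$, with $c_*=e^{-1-1/\ep}$.

Now \eqref{Phi} gives $\Phi'\geq\ep c_*J(2e^{(1+\alpha)\Phi}-1)$, and $\Phi(t_0)=0$. Hence $\Phi\geq0$ on $[t_0,T]$, and there $\Phi'\geq\ep c_*Je^{(1+\alpha)\Phi}$. As $\Phi(T)$ is finite, $(1+\alpha)\ep c_*J(T-t_0)\le1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmsys}, part 1]
We take $t_0=0$, $M=m(\delta)$ and
\[
J=\int_0^Ma(\mu)^{-1-\alpha}d\mu=\int_0^\delta\frac{u_0(x)}{x^{1+\alpha}}\,dx,\qquad f(\mu)=\frac{a(\mu)^{-1-\alpha}}J .
\]
These are admissible because $\oZ(\mu,0)\le Z(\mu,0)=a(\mu)$. By H2, $\og_+/\mu\le c_\alpha\mu^{-1}\int_0^\mu a(\nu)^{-\alpha}d\nu$. Then \eqref{hardy} and $w\le1$ give $\mathcal G\le c_\alpha^PC_HJ$. Lemma \ref{main} applies if we choose $c_\alpha=(c_*/C_H)^{1/P}$.
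\end{proof}

For the statements about smooth solutions we need two standard inequalities. The pointwise bound $2\phi\Lambda^\alpha\phi\geq\Lambda^\alpha(\phi^2)$ of \cite{CoCo} implies
\begin{align}\label{garding}
\int f\phi\,\Lambda^\alpha\phi\geq-\frac12\|\Lambda^\alpha f\|_{L^\infty}\|\phi\|_{L^2}^2\qquad\text{if }f\geq0 .
\end{align}
Also, for $1\le\alpha<2$ and $\alpha-1<\tau\le1$,
\begin{align}\label{comm}
\Big|\int f_1\phi\,\cR(f_2\phi)\Big|\le C\|f_1\|_{C^\tau}\|f_2\|_{C^\tau}\|\phi\|_{L^2}^2 .
\end{align}
For $\alpha=1$ this is the boundedness of $H$. For $\alpha>1$ the kernel of $\cR$ is odd and $O(|z|^{-\alpha})$. After symmetrization, the kernel of the quadratic form is $O(|z|^{-\alpha}\min(1,|z|^\tau))$, which is integrable.

\begin{proof}[Proof of theorem \ref{thmred}]
We have $|\Lambda^\alpha u_0(x_0)|=k\int_\R|y|^{-1-\alpha}u_0(x_0+y)\,dy>0$. After a reflection, at least half of this integral comes from $y>0$. Since $g\equiv0$, H2 holds for every $\delta$, and letting $\delta\to\infty$ we get \eqref{life}.

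Let $0\le u_0\in L^1\cap H^\infty(\Omega)$. By a theorem of Y.-P. Choi and I.-J. Jeong \cite[Theorem 1.1]{CJ}, \eqref{red} has a unique nonnegative local solution, continuous in time with values in $L^1\cap H^n$ for all $n$, and it can be continued as long as its $H^4$ norm is bounded. This solution is regular, so $T^*$ satisfies \eqref{life}. To finish it suffices to show that, for $\alpha<\sigma<2$,
\[
\frac d{dt}\|u\|_{H^4}^2\le C\|u\|_{C^\sigma}\|u\|_{H^4}^2 .
\]
The $L^2$ part follows from $\|v_x\|_{L^\infty}\le C\|u\|_{C^\sigma}$. With $\phi=\pa_x^4u$,
\[
\frac12\frac d{dt}\|\phi\|_{L^2}^2=-\sum_{j=0}^5\binom5j\int\phi\,\pa_x^ju\,\pa_x^{5-j}v .
\]
The terms $j=4,5$ are bounded by $C\|v_x\|_{L^\infty}\|\phi\|^2_{L^2}$. For $j=0$ we use \eqref{garding}, and for $j=1$, $\alpha\geq1$ we use \eqref{comm} with $\tau=\sigma-1$. In the remaining terms $\alpha<j\le3$. With $\vartheta=\frac{j-\alpha}{4-\alpha}$, the Gagliardo--Nirenberg inequalities
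\[
\|\pa_x^ju\|_{L^{2/\vartheta}}\le C\|u\|_{C^\sigma}^{1-\vartheta}\|u\|_{H^4}^\vartheta,\qquad
\|\pa_x^{5-j}v\|_{L^{2/(1-\vartheta)}}\le C\|u\|_{C^\sigma}^{\vartheta}\|u\|_{H^4}^{1-\vartheta}
\]
give the required bound.
\end{proof}

\section{The case $0<\alpha<2$ in the periodic setting}\label{periodic}

We first show that the full system has local smooth solutions in the presence of vacuum. The cancellations are those used for \eqref{red} in \cite{CJ}, but we apply them to the inverse flow $A(\cdot,t)=X(\cdot,t)^{-1}$. Put $\rho=A_x$, and let $l=1$ if $\alpha<1$ and $l=2$ if $\alpha\geq1$.

\begin{lemma}\label{local}
Let $u_0,v_0\in C^\infty(\T)$, $u_0\geq0$. Then \eqref{EA} has a unique smooth solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $N(t)=\|\rho\|_{C^l}+\|1/\rho\|_{L^\infty}$ is unbounded on $[0,T^*)$.
\end{lemma}

\begin{proof}
The alignment force is $v\Lambda^\alpha u-\Lambda^\alpha(vu)$. By the continuity equation it equals $(\pa_t+v\pa_x)\cR u$. Thus, with $b_0=v_0-\cR u_0$, the system \eqref{EA} is equivalent to the case $\nu=0$ of
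\begin{align}\label{A}
A_t+vA_x=\nu A_{xx},\qquad v=b_0(A)+\cR u,\qquad u=f\rho,\qquad f=u_0(A)\geq0,
\end{align}
where $A-x$ is periodic and vanishes at $t=0$. For $\nu>0$ this is a semilinear heat equation whose nonlinearity has order $\max(1,\alpha)<2$. It has a smooth solution, which persists while $\|\rho\|_{H^3}$ is bounded.

Let $n\geq3$ and $\phi=\pa_x^n\rho$. Then $\rho_t+(v\rho)_x=\nu\rho_{xx}$ and
\[
\phi_t+(v\phi)_x=\nu\phi_{xx}-\sum_{j=0}^nc_j\,\pa_x^j\rho\,\pa_x^{n+1-j}v,
\]
with constants $c_j$ and $c_0=1$. As long as $\rho>0$, integration by parts gives
\[
\frac d{dt}\int\frac{\phi^2}\rho=-2\nu\int\rho\Big|\Big(\frac\phi\rho\Big)_x\Big|^2-2\sum_{j=0}^nc_j\int\frac\phi\rho\,\pa_x^j\rho\,\pa_x^{n+1-j}v .
\]
We claim that the right-hand side is at most $C\|\rho\|_{H^n}^2$, where $C$ depends on $n$, $N(t)$ and the data, but not on $\nu$.

Write $\pa_x^nu=f\phi+e_1$ and $\pa_xe_1=(n+1)f_x\phi+e_2$. By the chain rule, $e_1$ and $e_2$ are sums of products of derivatives of $\rho$, with coefficients $u_0^{(i)}(A)$. Each product in $e_1$ contains at most $n-1$ derivatives in total. Each product in $e_2$ contains at most $n-1$ derivatives, or else $n$ derivatives shared between two differentiated factors. Recall that $\rho$ has mean one. The Gagliardo--Nirenberg--Moser inequalities give
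\[
\|e_1\|_{H^1}+\|e_2\|_{H^1}+\|b_0(A)\|_{H^{n+1}}+\|v_x\|_{H^{n-l}}\le C\|\rho\|_{H^n},\qquad\|v_x\|_{L^\infty}+\|f\|_{C^2}\le C,
\]
and, for $l\le j\le n$,
\[
\|\pa_x^j\rho\,\pa_x^{n-j}v_x\|_{L^2}\le C\big(\|\pa_x^l\rho\|_{L^\infty}\|v_x\|_{H^{n-l}}+\|v_x\|_{L^\infty}\|\rho\|_{H^n}\big)\le C\|\rho\|_{H^n}.
\]
For $j=0$ we have $\pa_x^{n+1}v=\pa_x^{n+1}(b_0(A))+\Lambda^\alpha(f\phi)+\Lambda^\alpha e_1$. The second summand is handled by \eqref{garding}. The third is bounded in $L^2$ if $\alpha<1$. If $\alpha\geq1$ it equals $(n+1)\cR(f_x\phi)+\cR e_2$, and \eqref{comm} applies. The only term left is $j=1$ with $\alpha\geq1$. There $\pa_x^nv=\pa_x^n(b_0(A))+\cR(f\phi)+\cR e_1$, and we use \eqref{comm} with $f_1=\rho_x/\rho$ and $f_2=f$. This proves the claim.

By the maximum principle, $\frac d{dt}\log\|1/\rho\|_{L^\infty}\le\|v_x\|_{L^\infty}$. Since $H^3\subset C^2$, the claim with $n=3$ gives bounds independent of $\nu$, for a time which depends only on the data and on the initial size of $\|\rho\|_{H^3}+\|1/\rho\|_{L^\infty}$. By Gronwall's inequality, all Sobolev norms stay bounded as long as $N$ does. Letting $\nu\to0$ we obtain existence, and restarting \eqref{A} near $T^*$ we obtain the continuation criterion.

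Finally, the difference $e=A-\tilde A$ of two smooth solutions satisfies
\[
e_t+\tilde ve_x+\rho\big(b_0(A)-b_0(\tilde A)+\Lambda^\alpha(\hat fe)\big)=0,\qquad\hat f=\int_0^1u_0(\tilde A+se)\,ds\geq0 .
\]
We multiply by $e/\rho$ and integrate. Then \eqref{garding} and Gronwall's inequality give $e=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmsys}, part 2]
Suppose that the solution is regular for all time. We use the notation of section \ref{general}. By H3, in which we may take $K>0$, we have $\og_+\le K\mu^{1/(1+\alpha)}$.

We try lemma \ref{main} with arbitrary $t_0$ and $M$, with $f=1/M$ and $J=M\oZ(M,t_0)^{-1-\alpha}$. Here
\[
\mathcal G\le K^P\int_0^Mw\,\frac{d\mu}\mu=K^P\Big(1+\frac1\ep\Big).
\]
As the solution is global, we must have $c_*J<\mathcal G$. That is, with $c>0$ independent of $\mu$ and $t$,
\begin{align}\label{lower}
Z(\mu,t)\geq\oZ(\mu,t)\geq c\,\mu^{\frac1{1+\alpha}},\qquad0<\mu\le m(\delta),\quad t\geq0 .
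\end{align}
Hence $\mu F\le C\mu^{1/(1+\alpha)}$, and \eqref{cm} becomes
\begin{align}\label{ode}
\pa_t\oZ\le C\mu^{\frac1{1+\alpha}}-k\,\Gamma\,\oZ .
\end{align}

By periodicity $Z\le\delta+2\pi$. The mass at distances between $\delta+2\pi$ and $\delta+4\pi$ then gives a uniform positive lower bound for $\Gamma$. From \eqref{ode} and $Z(\mu,t)\le2\oZ(2\mu,t)$ we get $\limsup_{t\to\infty}Z(\mu,t)\le C\mu^{1/(1+\alpha)}$ for $\mu\le\mu_0=m(\delta)/2$. By \eqref{finite} and Fatou's lemma, $\liminf_{t\to\infty}\Gamma(\mu,t)\geq c'\log(\mu_0/\mu)$ with $c'>0$. A second use of \eqref{ode} yields
\[
\limsup_{t\to\infty}\oZ(\mu,t)\le\frac{C\mu^{\frac1{1+\alpha}}}{\log(\mu_0/\mu)},\qquad \mu<\mu_0.
\]
This contradicts \eqref{lower} when $\mu$ is small.
\end{proof}

For part 3 we show that the density would become strictly positive in finite time. The proof is an iteration of De Giorgi type, a method applied to \eqref{red} in \cite{CSV}. The idea of deducing blow up from such a gain was used for another equation by L. Silvestre and V. Vicol \cite{SV}.

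\begin{proof}[Proof of theorem \ref{thmsys}, part 3]
The change $(u,v)(x,t)\mapsto\lambda(u,v)(x,\lambda t)$ preserves \eqref{sys} and H4, so we may assume $\langle u_0\rangle=1$. Write $\eta=\eta_{\alpha,\theta}$. For $0<\lambda\le1$ let $S=\{x\in\T:u(x,t)<\lambda\}$ and
\[
E_\lambda(t)=\int_\T\Big(1-\frac u\lambda\Big)_+dx=\int_\T\Big(Y-\frac{u_0}\lambda\Big)_+da .
\]
Then $E_\lambda\le|S|$. By the second expression, $E_\lambda$ is Lipschitz and $E_\lambda'=\int_S(G+\Lambda^\alpha u)\,dx$ for almost every $t$. By \eqref{lag} and H4, $\int_SG\le\eta(\int_Su)^\theta\le\eta|S|^\theta$. In $\int_S\Lambda^\alpha u$ the interactions of $S$ with itself cancel, as one sees by truncating the kernel. If $|x-y|$ denotes the distance on $\T$, we obtain
\[
E_\lambda'\le\eta|S|^\theta-R_\lambda|S|,\qquad R_\lambda(t)=k\inf_x\int_\T\frac{(u(y,t)-\lambda)_+}{|x-y|^{1+\alpha}}\,dy .
\]
Consequently, for positive numbers $R$ and $b$,
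\begin{align}\label{dg}
R_\lambda\geq R,\quad\eta\le\tfrac12Rb^{1-\theta},\quad E_\lambda\geq b\qquad\Longrightarrow\qquad E_\lambda'\le-\tfrac12RE_\lambda .
\end{align}

Choose $n\geq2$ with $n^{\alpha+\theta-1}\geq2^{2+\alpha}$, and put $\lambda_j=\frac14(1+2^{-j})$ and $b_j=\frac18n^{-j}$. We construct times $t_j$, depending only on $\alpha$ and $\theta$, such that $E_{\lambda_j}\le b_j$ for $t_j\le t\le T$.

Since $\int_\T(u-\frac12)_+\geq\pi$, we have $R_{\lambda_0}\geq k\pi^{-\alpha}$. Also $E_{\lambda_0}(0)\le2\pi$. So \eqref{dg} provides $t_0$, if $\eta\le k\pi^{-\alpha}/16$.

Suppose that $t_j$ has been found, and let $t\geq t_j$. Put $\lambda'=\lambda_j-2^{-j-4}=\lambda_{j+1}+2^{-j-4}$. By Chebyshev's inequality $|\{u<\lambda'\}|\le r_j:=2^{j+3}b_j\le1$. Every interval of radius $r_j$ thus contains a set of measure $r_j$ on which $u\geq\lambda'$, and
\[
R_{\lambda_{j+1}}\geq k2^{-j-4}r_j^{-\alpha}=\frac k{16}\Big(\frac{n^\alpha}{2^{1+\alpha}}\Big)^j=:R^{(j)}\geq k2^{j-4}.
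\]
By the choice of $n$, $\frac12R^{(j)}b_{j+1}^{1-\theta}\geq\frac k{32}(8n)^{\theta-1}$ for all $j$. We require $\eta$ to be at most this number too. As $E_{\lambda_{j+1}}(t_j)\le E_{\lambda_j}(t_j)\le b_j$, \eqref{dg} allows us to take $t_{j+1}=t_j+2\log n/R^{(j)}$.

The times $t_j$ increase to a finite limit $t_\infty$. If $T\geq t_\infty$, then $E_{1/4}(t_\infty)=0$, that is, $u(\cdot,t_\infty)\geq\frac14$. This is impossible, because the zero of $u_0$ is transported.
\end{proof}

\begin{proof}[Proof of the blow up statements in theorem \ref{thmclass} and corollary \ref{cor}]
Let $x_0$ be a zero of finite order. Then H1 holds on both sides of $x_0$, for every $\delta$. If $\frac1{1+\alpha}\le\theta<\infty$, then $g\le Cm^\theta$ for small $x$, and H3 holds. If $\theta=\infty$, then either $G_0\le0$ on one side of $x_0$ near $x_0$, or $G_0$ vanishes there to infinite order. Again H3 holds, after a reflection if necessary. This proves part 1 of the theorem.

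For part 3, let the zero be at the origin, and note that $q<p$. Extend the germ to smooth periodic functions $u_0$ and $G_0$, so that $u_0$ has no other zero and $G_0$ has mean zero. Then $u_0\geq c|x|^p$ and $G_0\le C|x|^q$ on $[-\pi,\pi]$. For $B\subset[-\pi,\pi]$ and $r>0$,
\[
\int_B|x|^q\le2r^{q+1}+r^{q-p}\int_B|x|^p .
\]
Taking $r^{p+1}=\int_B|x|^p$ we get $\int_BG_0\le C(\int_Bu_0)^\theta$. This inequality persists, with the same $C$, when we add to $u_0$ a nonnegative bump supported away from the origin. Since $\theta<1$, H4 holds once the bump has enough mass. We then define $v_0$ by $v_0'=G_0+\Lambda^\alpha u_0$, and $T^*<\infty$.

In the corollary $p=2$. A zero has index $\frac13$ if $G_0(x_0)>0$, and index at least $1$ otherwise. This gives the necessity of the condition for all $\alpha$. The computation above, with $q=0$ and with $|x|$ replaced by the distance to the finite set of zeros, gives $|B|\le C(\int_Bu_0)^{1/3}$. So if $\alpha>\frac23$ and $\max G_0$ is small, H4 holds with $\theta=\frac13$.
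\end{proof}

\section{The case $0<\alpha<1$ in the periodic setting}\label{global}

Here we prove the global existence statements. Throughout, $0<\alpha<1$ and $(u,v)$ is the solution given by lemma \ref{local}. The mechanism is that, near a zero of small index, the ratio $G/u$ acts as a Hardy potential and keeps the density small.

We use repeatedly that the maximum of a function which is $C^1$ in time, taken over a compact set, is locally Lipschitz, and that its derivative can be computed at a maximum point for almost every time. We start with a bound of the kind found in \cite{DKRT,ST1}.

\begin{lemma}\label{sup}
If $G_0\geq-\kappa u_0$ with $\kappa\geq0$, then $u\le C(\alpha,\kappa)\|u_0\|_{L^\infty}$ on $[0,T^*)$.
\end{lemma}

\begin{proof}
By \eqref{lag}, $G\geq-\kappa u$. Choose $r\in(0,\pi)$ with $\int_{r<|z|<\pi}\psi=\kappa+1$. At a point where $u$ attains its maximum $U$, we have $\Lambda^\alpha u\geq(\kappa+1)U-\psi(r)\|u_0\|_{L^1(\T)}$. Hence $U'\le-U(U-\psi(r)\|u_0\|_{L^1(\T)})$.
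\end{proof}

Let $x_0$ be a zero of finite order with finite index $\theta=\frac{q+1}{p+1}$, and let $d(a)$ be the distance from $a$ to $x_0$ on $\T$. Fix $K\geq1$ and $0<r\le1$ such that
\begin{align}\label{germ}
K^{-1}d^p\le u_0\le Kd^p,\qquad|u_0'|\le Kd^{p-1},\qquad G_0\geq K^{-1}d^q\qquad\text{where }d<r .
\end{align}
For $0<b<\alpha$ we put
\[
I(b)=\int_0^\infty\frac{(1+z)^b-1}{z^{1+\alpha}}\,dz .
\]
This number is finite, and it tends to $0$ as $b\to0$.

\begin{lemma}\label{barrier}
Assume \eqref{germ}, and let $u\le M$ on $[0,T^*)$, where $M\geq Kr^p$. Suppose that for some $\beta\in(0,\alpha)$
\begin{align}\label{small}
\frac\alpha{1+\beta}<1-\theta,\qquad I(\beta)M^\alpha r^{(p+1)(1-\alpha-\theta)}<\frac1{2kK^2\,(2(p+1)K)^\alpha}.
\end{align}
Then, for every $\gamma>\alpha$ close enough to $\alpha$, there are a constant $C$ and a function $h(x,t)\in[0,1]$, vanishing only at $x=X(x_0,t)$, such that for all $t<T^*$
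\begin{align}\label{h}
\operatorname{Lip}h(\cdot,t)\le C,\qquad u\le Ch^\gamma,\qquad|\pa_x\log u_0(A)|\le\frac Ch,
\end{align}
the last inequality being valid where $0<d(A)<r$.
\end{lemma}

\begin{proof}
The function $D=\min(1,d(A)/r)$ is transported by the flow. Where $0<D<1$ we have $\rho=u/u_0(A)\le Kr^{-p}D^{-p}u$ and $|D_x|\le\rho/r$. Therefore, at any given time and for $0<s<p$,
\begin{align}\label{lip}
u\le M'D^s\quad\Longrightarrow\quad\operatorname{Lip}D^{p+1-s}\le(p+1)KM'r^{-p-1}.
\end{align}

Put $n=\frac{p+1}{1+\beta}$ and $\omega=p-q-\alpha n$. The first condition in \eqref{small} says that $\omega>0$. For $0<b<\alpha$ let $W_b=uD^{-bn}$. Since $bn<p$, the function $W_b$ is continuous and vanishes where $D=0$. It satisfies $(\pa_t+v\pa_x)W_b=-v_xW_b$. Moreover $W_b\le M$ at $t=0$, and at all times where $D=1$.

Suppose that at some time $\operatorname{Lip}D^n\le L$, and that $W_b$ attains its maximum at a point $x$ with $0<D(x)<1$. Then $u(x+z)\le u(x)(1+L|z|/D(x)^n)^b$ for all $z$. It follows that $\Lambda^\alpha u\geq-2kI(b)L^\alpha D^{-\alpha n}u$ at $x$. On the other hand, $G=uG_0(A)/u_0(A)\geq K^{-2}(rD)^{q-p}u$. Adding, we have at $x$
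\begin{align}\label{touch}
v_x\geq uD^{-\alpha n}\big(K^{-2}r^{q-p}D^{-\omega}-2kI(b)L^\alpha\big).
\end{align}

We first take $b=\beta$, for which $p+1-\beta n=n$. Suppose that there is a first time at which $\max W_\beta=2M$. At that time \eqref{lip} gives $L=2(p+1)KMr^{-p-1}$. The second condition in \eqref{small} makes \eqref{touch} strictly positive, so $W_\beta$ is strictly decreasing along the trajectory through the maximum point. This is a contradiction. Thus $W_\beta<2M$, and $\operatorname{Lip}D^n\le L$ at all times.

Now take any $b<\alpha$. With $L$ fixed, \eqref{touch} is positive if $D<D_*$, for some $D_*\in(0,1)$. Where $D\geq D_*$ we have $W_b\le MD_*^{-bn}$. The same argument then gives $W_b<2MD_*^{-bn}$.

For $\gamma>\alpha$ close to $\alpha$ the number $b=\gamma\frac{1+\beta}{1+\gamma}$ is smaller than $\alpha$. Put $s=bn$ and $h=D^{(p+1)/(1+\gamma)}$. Then $h^\gamma=D^s$ and $h=D^{p+1-s}$. The bound on $W_b$ and \eqref{lip} give the first two inequalities in \eqref{h}. Finally, where $0<D<1$,
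\[
|\pa_x\log u_0(A)|=\frac{|u_0'(A)|\,u}{u_0(A)^2}\le CD^{s-p-1}=\frac Ch .\qedhere
\]
\end{proof}

The last lemma turns \eqref{h} into regularity. Its proof combines a two-point argument in the spirit of \cite{KNV,CTV} with a nonlinear lower bound as in \cite{CoV}.

\begin{lemma}\label{reg}
Let $G_0\geq-\kappa u_0$. Suppose that $u_0$ has finitely many zeros, each of which satisfies the hypotheses of lemma \ref{barrier}. Then $T^*=\infty$.
\end{lemma}

\begin{proof}
Suppose that $T^*<\infty$. Constants may now depend on $T^*$.

\emph{Lower bound for $Y$.} Fix $\gamma\in(\alpha,1)$ admissible for all the zeros. Let $h$ be the minimum of the corresponding functions, or $h=1$ if there is no zero. Away from its zeros $u_0$ is bounded below, and $u$ is bounded by lemma \ref{sup}. Hence \eqref{h} holds for this $h$, with the last inequality valid on all of $\{h>0\}$. Let $L\geq1$ bound its Lipschitz constant.

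Let $x$ be a maximum point of $\rho(\cdot,t)$. We claim that
\begin{align}\label{oneside}
u(x+z)-u(x)\le C\min(1,|z|^\gamma)\qquad\text{for all }z .
\end{align}
If $|z|\geq h(x)/(2L)$, then $u(x+z)\le C(h(x)+L|z|)^\gamma\le C|z|^\gamma$. Otherwise $h\geq h(x)/2$ between $x$ and $x+z$. Since $u=u_0(A)\rho$ and $\rho(x+z)\le\rho(x)$, we get $u(x+z)\le u(x)e^{C|z|/h(x)}$. Thus $u(x+z)-u(x)\le Ch(x)^{\gamma-1}|z|\le C|z|^\gamma$. As $u$ is bounded, \eqref{oneside} follows.

Because $\gamma>\alpha$, \eqref{oneside} gives $\Lambda^\alpha u(x)\geq-C$. Also $G\geq-\kappa u\geq-C$. So $v_x(x)\geq-C$ and $\max\rho\le e^{Ct}$, that is, $Y\geq e^{-Ct}$.

\emph{Upper bound for $Y$.} Write $\delta_z\varphi(a)=\varphi(a+z)-\varphi(a)$ and
\[
\cL\varphi(a)=\int_\R\frac{\cK(a,z)\,\delta_z\varphi(a)}{|z|^{1+\alpha}}\,dz,\qquad\cK(a,z)=k\Big(\int_0^1Y(a+sz)\,ds\Big)^{-1-\alpha}.
\]
Changing variables in $\Lambda^\alpha u$ and using \eqref{lag}, we find
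\begin{align}\label{Y}
\pa_tY=G_0+u_0\,\cL Y-Y\cL u_0 .
\end{align}
We know that $\cK$ is bounded above, and so $|\cL u_0|\le C$, because $\alpha<1$. At a maximum of $Y$ we have $\cL Y\le0$. Hence $Y\le C$.

It follows that $0<c_1\le\cK\le c_2$. For $0<\tau\le1$ the H\"older seminorms satisfy $[\cK(\cdot,z)]_\tau\le C[Y]_\tau$. Since $\|\delta_zu_0\|_{C^1}\le C\min(1,|z|)$,
\begin{align}\label{lot}
[G_0-Y\cL u_0]_\tau\le C(1+[Y]_\tau).
\end{align}

\emph{H\"older bound.} Fix $\tau\in(0,\alpha)$ with $4c_2I(\tau)\le c_1$, and let $S(t)=[Y]_\tau$. If $S>0$, it is attained: $Y(a)-Y(b)=S\xi^\tau$ with $\xi=|a-b|>0$. Both $\delta_zY(a)$ and $-\delta_zY(b)$ are then at most $S((\xi+|z|)^\tau-\xi^\tau)$. If $B$ is the interval between $a$ and $b$, this gives
\begin{align*}
\cL Y(a)&\le2c_2I(\tau)S\xi^{\tau-\alpha}-c_1\xi^{-1-\alpha}\int_B(Y(a)-Y)_+,\\
-\cL Y(b)&\le2c_2I(\tau)S\xi^{\tau-\alpha}-c_1\xi^{-1-\alpha}\int_B(Y-Y(b))_+ .
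\end{align*}
The two integrands add up to at least $S\xi^\tau$. Therefore
\begin{align*}
u_0(a)\cL Y(a)-u_0(b)\cL Y(b)&\le c_1S\xi^{\tau-\alpha}\Big(\frac{u_0(a)+u_0(b)}2-\min(u_0(a),u_0(b))\Big)\\
&\le\frac{c_1}2[u_0]_\alpha\,S\xi^\tau .
\end{align*}
With \eqref{Y} and \eqref{lot} we obtain $S'\le C(1+S)$. So $S$ is bounded.

\emph{Lipschitz bound.} Let $V(t)=\|Y_a\|_{L^\infty}$, and suppose that $Y_a(a)=V>0$. The case $Y_a(a)=-V$ is symmetric. We have $|\pa_a\cK|\le C|\delta_zY|/|z|$ and $|\cL Y|\le C(1+V)$. Differentiating \eqref{Y} and using \eqref{lot} with exponent $1$, we get at $a$
\begin{align}\label{Ya}
\pa_tY_a\le C(1+V)+u_0(a)\Big(\cL Y_a(a)+C\int_\R\frac{|\delta_zY(a)|^2}{|z|^{2+\alpha}}\,dz\Big).
\end{align}
Define $\xi$ by $V\xi=\xi^\tau$. From $|\delta_zY|\le\min(V|z|,C|z|^\tau)$, the integral in \eqref{Ya} is at most $CV\xi^{\tau-\alpha}$. On the other hand $\delta_zY_a(a)\le0$ for all $z$. So for a large fixed number $R$,
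\[
-\cL Y_a(a)\geq\frac{c_1}{(R\xi)^{1+\alpha}}\int_0^{R\xi}\big(V-Y_a(a+z)\big)dz\geq\frac{c_1V\xi\,(R-CR^\tau)}{(R\xi)^{1+\alpha}}\geq cV\xi^{-\alpha}.
\]
When $V$ is large, $\xi$ is small and the bracket in \eqref{Ya} is negative. Then $V'\le C(1+V)$, and so $V$ is bounded.

Since $\rho(X)=1/Y$ and $\rho_x(X)=-Y_a/Y^3$, the quantity $N(t)$ of lemma \ref{local} is bounded on $[0,T^*)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of the global existence statements in theorem \ref{thmclass} and corollary \ref{cor}]
In part 2 of the theorem the zeros are isolated, hence finite in number, and $G_0\geq0$ near each of them. Thus $G_0\geq-\kappa u_0$ for some $\kappa$, and lemma \ref{sup} provides a bound $M$, which we may enlarge. Since $\theta\le1-\alpha$, the first condition in \eqref{small} holds for every $\beta>0$. The second holds when $\beta$ is small. Lemma \ref{reg} gives $T^*=\infty$. The sufficiency in part 1 of the corollary is the case $\theta=\frac13\le1-\alpha$.

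It remains to construct the global solutions in part 3. Let $(\tilde u,\tilde G)$ represent the given germ at the origin. Let $0\le\chi\le1$ be smooth, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$, and put $\chi_r=\chi(\cdot/r)$. Let $\zeta\geq0$ be smooth, supported in $(1,2)$, with integral one. For small $r$ we define on $[-\pi,\pi]$
\[
u_0=\chi_r\tilde u+(1-\chi_r)r^{q+1},\qquad G_0=\chi_r\tilde G-\zeta\int\chi_r\tilde G,\qquad v_0'=G_0+\Lambda^\alpha u_0 .
\]
These are smooth periodic data with the given germ and no other zero. They satisfy \eqref{germ} and $G_0\geq-\kappa u_0$, with $K$ and $\kappa$ independent of $r$. Since $q+1\le p$, we also have $\|u_0\|_{L^\infty}\le Cr^{q+1}$. By lemma \ref{sup} we can take $M=Cr^{q+1}\geq Kr^p$, with $C$ independent of $r$.

Because $\theta<\frac1{1+\alpha}$, the first condition in \eqref{small} holds for a fixed $\beta<\alpha$ close to $\alpha$. Finally,
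\[
M^\alpha r^{(p+1)(1-\alpha-\theta)}=C^\alpha r^{(p+1)(1-\alpha)(1-\theta)}\longrightarrow0\qquad\text{as }r\to0 .
\]
So the second condition holds for small $r$, and lemma \ref{reg} gives $T^*=\infty$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AC} V. Arnaiz, \'A. Castro. Singularity formation for the fractional Euler-alignment system in 1D. Trans. Amer. Math. Soc. 374 (2021), 487--514; arXiv:1911.08974.

\bibitem{BKM} P. Biler, G. Karch, R. Monneau. Nonlinear diffusion of dislocation density and self-similar solutions. Comm. Math. Phys. 294 (2010), 145--168.

\bibitem{CSV} L. Caffarelli, F. Soria, J. L. V\'azquez. Regularity of solutions of the fractional porous medium flow. J. Eur. Math. Soc. 15 (2013), 1701--1746.

\bibitem{CV} L. Caffarelli, J. L. V\'azquez. Nonlinear porous medium flow with fractional potential pressure. Arch. Ration. Mech. Anal. 202 (2011), 537--565.

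\bibitem{CCTT} J. A. Carrillo, Y.-P. Choi, E. Tadmor, C. Tan. Critical thresholds in 1D Euler equations with non-local forces. Math. Models Methods Appl. Sci. 26 (2016), 185--206.

\bibitem{CC} \'A. Castro, D. C\'ordoba. Global existence, singularities and ill-posedness for a nonlocal flux. Adv. Math. 219 (2008), 1916--1936.

\bibitem{CCCF} D. Chae, A. C\'ordoba, D. C\'ordoba, M. A. Fontelos. Finite time singularities in a 1D model of the quasi-geostrophic equation. Adv. Math. 194 (2005), 203--223.

\bibitem{CJ} Y.-P. Choi, I.-J. Jeong. Classical solutions for fractional porous medium flow. Nonlinear Anal. 210 (2021), 112393; arXiv:2102.01816.

\bibitem{CTV} P. Constantin, A. Tarfulea, V. Vicol. Long time dynamics of forced critical SQG. Comm. Math. Phys. 335 (2015), 93--141.

\bibitem{CoV} P. Constantin, V. Vicol. Nonlinear maximum principles for dissipative linear nonlocal operators and applications. Geom. Funct. Anal. 22 (2012), 1289--1321.

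\bibitem{CoCo} A. C\'ordoba, D. C\'ordoba. A maximum principle applied to quasi-geostrophic equations. Comm. Math. Phys. 249 (2004), 511--528.

\bibitem{CCF} A. C\'ordoba, D. C\'ordoba, M. A. Fontelos. Formation of singularities for a transport equation with nonlocal velocity. Ann. of Math. 162 (2005), 1377--1389.

\bibitem{CS} F. Cucker, S. Smale. Emergent behavior in flocks. IEEE Trans. Automat. Control 52 (2007), 852--862.

\bibitem{CK} S. Cygan, G. Karch. Solutions at vacuum and rarefaction waves in pressureless Euler alignment system. arXiv:2409.15118.

\bibitem{DKRT} T. Do, A. Kiselev, L. Ryzhik, C. Tan. Global regularity for the fractional Euler alignment system. Arch. Ration. Mech. Anal. 228 (2018), 1--37.

\bibitem{HT} S.-Y. Ha, E. Tadmor. From particle to kinetic and hydrodynamic descriptions of flocking. Kinet. Relat. Models 1 (2008), 415--435.

\bibitem{KNV} A. Kiselev, F. Nazarov, A. Volberg. Global well-posedness for the critical 2D dissipative quasi-geostrophic equation. Invent. Math. 167 (2007), 445--453.

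\bibitem{L} T. M. Leslie. On the Lagrangian trajectories for the one-dimensional Euler alignment model without vacuum velocity. C. R. Math. 358 (2020), 421--433.

\bibitem{ST1} R. Shvydkoy, E. Tadmor. Eulerian dynamics with a commutator forcing. Trans. Math. Appl. 1 (2017), 1--26.

\bibitem{ST3} R. Shvydkoy, E. Tadmor. Eulerian dynamics with a commutator forcing III. Fractional diffusion of order $0<\alpha<1$. Phys. D 376--377 (2018), 131--137.

\bibitem{SV} L. Silvestre, V. Vicol. On a transport equation with nonlocal drift. Trans. Amer. Math. Soc. 368 (2016), 6159--6188.

\bibitem{T} C. Tan. Singularity formation for a fluid mechanics model with nonlocal velocity. Commun. Math. Sci. 17 (2019), 1779--1794.

\end{thebibliography}

\end{document}
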